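\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathsf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\tO}{\tilde O}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\title[An exact hypoellipticity criterion]{An exact hypoellipticity criterion for L\'evy-driven SDE's with dissipative polynomial-periodic drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
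We give a necessary and sufficient condition for the equation $dX=a(X)\,dt+dU$ in $\R^m$ to have smooth transition densities at all positive times. The drift is dissipative and belongs to a class of analytic maps that contains all polynomials and all analytic periodic perturbations of linear maps. The Gaussian part and the small jumps of the L\'evy process $U$ are arbitrary.

The criterion is given by one order index. It measures how fast the noise leaves those affine subspaces which, used as sets of controls, violate H\"ormander's condition. Smoothing is instant if the index is infinite, gradual if it is finite and positive, and absent if it is zero. The proof replaces integration by parts by a study of the functions that the transition semigroup fails to contract.
\end{abstract}

\subjclass[2020]{Primary 60H10; Secondary 60G51, 35H10}
\keywords{L\'evy process, hypoellipticity, H\"ormander's condition, order index}
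\maketitle

\section*{Introduction}

Let $X(x,\cdot)$ be the solution to the SDE
\begin{equation}\label{sde}
dX(t)=a(X(t))\,dt+dU_t,\qquad X(0)=x\in\R^m,
\end{equation}
where $U$ is a L\'evy process. For which pairs $(a,U)$ does $X(x,t)$ have a smooth density $p_{x,t}$? If $U$ is a possibly degenerate Brownian motion and $a$ is analytic, the answer is classical: the bracket condition is sufficient \cite{H} and necessary \cite{De}. For a noise with jumps, the known results fall into three groups.

The first group rests on the Malliavin calculus for jump processes. It includes Picard's theorem \cite{Pi} and the H\"ormander-type theorems of \cite{C,Z,SZ,HPZ}. These give sufficient conditions, in which the smoothing comes from a Brownian component or from small jumps whose intensity obeys a power lower bound.

The second group concerns linear equations, for which the characteristic function is explicit. The case $a=0$ is governed by the Hartman--Wintner condition on the characteristic exponent, see \cite{KS}. Bodnarchuk and Kulik \cite{BK1} found an exact criterion for $m=1$ and $a\ne0$. Sufficient conditions for $m>1$ are given in \cite{PZ,BK1,BK2}.

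The third group uses the randomness of the jump times \cite{K,NS}. Our starting point is Kulik's paper \cite{K}. He showed that a non-degenerate drift can produce a smooth density from a noise with singular laws, and that the relevant intensity of small jumps is logarithmic. For $m=1$ and a uniformly non-degenerate drift he proved that smoothing is instant, gradual or absent according to the value of one index. For $m>1$ his sufficient condition and his necessary condition involve different indices. The sufficient one requires jumps in a cone around every direction. It also requires finite variation, a restriction that he expected to be removable.

Our aim is to find the exact condition in every dimension. We do so for dissipative drifts that are polynomial or, more generally, polynomial in some variables and analytic periodic in the others, up to a linear term. The only assumptions on $U$ are moment conditions on its large jumps. Informally, smoothness fails exactly when $U$ can follow, to within $\eps$ and with probability polynomial in $\eps$, a control system that violates H\"ormander's condition. This control system may depend on $\eps$. To our knowledge, no necessary and sufficient condition was available for non-linear multidimensional equations with a general L\'evy noise.

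The method is as follows. Suppose that the semigroup almost preserves the $L_2$-norm of a rapidly oscillating function. Then this function is almost invariant under most realizations of the stochastic flow and under translation by most jumps. These approximate symmetries form a group, and their commutators show that the function varies slowly along many vector fields. Since it does oscillate, these fields cannot span $\R^m$ in a quantitative sense. The \L ojasiewicz inequality then produces an exactly degenerate control system that the noise follows. Only boundedly many symmetries are composed, which is why the logarithmic threshold is reached.

Several ingredients have precedents. Moving a jump in time to obtain the field $a(\cdot+u)-a$ is the idea of \cite{K,NS}. Passing regularity from flows to their commutators goes back to \cite{H}. In the converse direction we discard jumps as in \cite[Theorem 1.4]{K}. The covering estimate used there is in the spirit of the quantitative theory of \cite{NSW,S}, and its variation equation is the one known for Lie algebroids \cite{CF}.

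Section 1 states the results, and Section 2 contains corollaries and examples. Section 3 develops the calculus of approximate symmetries. Irregularity and smoothness of the density are proved in Sections 4 and 5.

\section{Main results}

\subsection{Definitions and notation}
We write $\jb x=(1+|x|^2)^{1/2}$ and $B_\rho=\{|x|\le\rho\}$, and $\|\cdot\|$ is the $L_2$-norm. For vector fields, $[V,W]=\partial_VW-\partial_WV$. The noise is
$$
U_t=t\beta+U^c_t+\int_0^t\!\int_{|u|\le1}u\,\tilde\nu(ds,du)+\int_0^t\!\int_{|u|>1}u\,\nu(ds,du).
$$
Here $U^c$ is a Brownian motion with covariance $Q\ge0$, $\nu$ is an independent Poisson measure with intensity $ds\,\Pi(du)$, and $\tilde\nu$ is the compensated measure. Put
$$
\kappa(U)=1+|\beta|+\tr Q+\int(1\wedge|u|^2)\,\Pi(du).
$$

\begin{dfn}
The drift $a$ is \emph{polynomial-periodic} if, in some linear coordinates $x=(x',x'')\in\R^l\times\R^{m-l}$, $0\le l\le m$,
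$$
a(x)=Ax'+\sum_\mu a_\mu(x')\,(x'')^\mu ,
$$
where the sum is finite and the maps $a_\mu:\R^l\to\R^m$ are real-analytic and $\mathbb Z^l$-periodic. Its \emph{order} is the least integer $n\ge1$ with $|\nabla a(x)|\le C\jb x^{n-1}$. It is \emph{dissipative} if $a(x)\cdot x\le C-\gamma|x|^{n\vee2}$ for some $C,\gamma>0$.
\end{dfn}

The case $l=0$ gives all polynomial drifts. For instance, the Galerkin truncations of the Navier--Stokes equations are dissipative of order at most $2$. Throughout the paper $a$ is polynomial-periodic, and one of the following holds:
\begin{itemize}
\item[(A)] $n=1$ and $\int_{|u|>1}|u|^k\,\Pi(du)<\infty$ for all $k$;
\item[(B)] $n\ge2$, $a$ is dissipative, and $\int_{|u|>1}e^{k|u|}\,\Pi(du)<\infty$ for all $k$.
\end{itemize}

Let $\Lambda=b+E$ be an affine subspace of $\R^m$, and let $\pi$ be the orthogonal projection onto $E^\perp$. Denote by $\g$ the Lie algebra generated by the vector fields $a+v$, $v\in\Lambda$, and put $\g'=[\g,\g]$.

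\begin{dfn}
The subspace $\Lambda$ is \emph{degenerate at $x$} if $E+\g'(x)\ne\R^m$, and \emph{weakly degenerate at $x$} if $\g'(x)\neq\R^m$. The families of subspaces that have these properties at some point are denoted by $\D$ and $\D_*$, respectively.
\end{dfn}

Thus $\Lambda\in\D$ means that the parabolic H\"ormander condition fails somewhere for the drift $a+b$ and the noise directions $E$. We have $\D\subset\D_*$, and every one-point set belongs to $\D$. For $\eps\in(0,1)$ put
\begin{align*}
q_\pi(\eps)&=\eps^{-2}\tr(\pi Q)+\int\bigl(1\wedge\eps^{-2}|\pi u|^2\bigr)\,\Pi(du),\\
\beta_\pi(\eps)&=\pi\beta+\int\pi u\,\bigl(\1_{|\pi u|\le\eps}-\1_{|u|\le1}\bigr)\,\Pi(du),\\
h_\Lambda(\eps)&=q_\pi(\eps)+\eps^{-1}|\beta_\pi(\eps)-\pi b|.
\end{align*}
The last quantity is Pruitt's function \cite{Pr} of the process $\pi(U_s-sb)$. It should be read as the rate at which $U_s$ leaves the $\eps$-neighbourhood of $sb+E$.

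\begin{dfn}
The \emph{order index} of equation \eqref{sde} is
$$
\sigma=\liminf_{\eps\to0+}\ \Bigl[\ln\frac1\eps\Bigr]^{-1}\inf_{\Lambda\in\D}h_\Lambda(\eps)\in[0,+\infty].
$$
The index $\sigma_*\le\sigma$ is defined in the same way, with $\D_*$ in place of $\D$.
\end{dfn}

\subsection{The criterion}
The following condition is used only to obtain statements that are local in $x$:
\begin{equation}\label{loc}
\int_{|u|\le1}|u|\,\Pi(du)<\infty\quad\text{or}\quad\Pi\text{ is symmetric}.
\end{equation}

\begin{thm}\label{main}
Let $a$ be dissipative. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\sigma=+\infty$.
\item[(ii)] For every $t>0$, the densities $p_{x,t}(y)$ exist and are $C^\infty$ in $(x,y)$, and for every $k$ there is $M$ with $\|p_{x,t}\|_{C^k_b}\le e^{M\jb x}$, $x\in\R^m$.
\item[(iii)] For every $t>0$, the densities exist and there is $M$ with $\|p_{x,t}\|_{L_2}\le e^{M\jb x}$, $x\in\R^m$.
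\end{itemize}
Under \eqref{loc}, they are also equivalent to
\begin{itemize}
\item[(iv)] for every $t>0$, the densities exist and are locally bounded in $(x,y)$.
\end{itemize}
\end{thm}

\subsection{Regularity and irregularity at a fixed time}

\begin{thm}\label{reg}
There is $c_a>0$, depending only on $a$, with the following property. For every $t>0$ and $0<K<c_a\sigma_*t$ there is $M$ such that
\begin{equation}\label{four}
\bigl|\Ex e^{i\xi\cdot X(x,t)}\bigr|\le e^{M\jb x}\jb\xi^{m+3-K},\qquad x,\xi\in\R^m.
\end{equation}
In particular, $p_{x,t}\in C^k_b$ if $c_a\sigma_*t>k+2m+3$. If $\sigma_*=+\infty$, then statement {\rm(ii)} of Theorem \ref{main} holds.
\end{thm}

In the next theorem, the norms of a density that does not exist are taken to be infinite.

\begin{thm}\label{irr}
Let $a$ be dissipative, or linear, or periodic in all variables. Let $1<r\le\infty$, $t>0$ and $\sigma t<1-1/r$. Then
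$$
\sup_x e^{-M\jb x}\|p_{x,t}\|_{L_r}=+\infty\quad\text{for every }M.
$$
Under \eqref{loc}, there is a ball $B$ with $\sup_{x\in B}\|p_{x,t}\|_{L_r(B)}=+\infty$.
\end{thm}

\begin{thm}\label{onto}
If $a(\R^m)=\R^m$, then $\D_*=\D$, and hence $\sigma_*=\sigma$.
\end{thm}

A dissipative drift is onto by Brouwer's theorem, since every field $a+v$ points inwards on large spheres. Theorem \ref{main} therefore follows from the other three theorems. Indeed, Theorems \ref{reg} and \ref{onto} give (i)$\Rightarrow$(ii), and (ii) clearly implies (iii) and (iv). If $\sigma<\infty$, then Theorem \ref{irr} with a small $t$ excludes (iii) and, under \eqref{loc}, also (iv).

\section{Corollaries, examples and discussion}

\subsection{A sufficient condition on the noise alone}
Put
$$
\sigma_0=\liminf_{\eps\to0+}\Bigl[\eps^2\ln\frac1\eps\Bigr]^{-1}\inf_{|v|=1}\Bigl[Qv\cdot v+\int(|u\cdot v|\wedge\eps)^2\,\Pi(du)\Bigr].
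$$

\begin{prop}\label{noise}
If $a(\R^m)$ is not contained in an affine hyperplane, then $\sigma_*\ge\sigma_0$. For $a(x)=-x$ one has $\sigma_*=\sigma=\sigma_0$.
\end{prop}

\begin{proof}
For $\Lambda=\R^m$, the space $\g'(x)$ contains all partial derivatives of $a$ at $x$ of positive order. By analyticity they span $\R^m$. So every $\Lambda\in\D_*$ admits a unit vector $v\perp E$, and $h_\Lambda\ge q_\pi\ge q_{v\otimes v}$. For $a(x)=-x$ we have $\g'=E$, so all affine hyperplanes are degenerate. The choice $b=\beta_\pi(\eps)$ gives equality.
\end{proof}

The upper order indices $\boldsymbol\rho_{2r}$ of \cite{K} do not exceed $\sigma_0$, and the drifts of \cite[Theorem 1.3]{K} satisfy the hypothesis of Proposition \ref{noise}. Within our class of drifts, and apart from the values of the constants, we thus obtain that theorem without the finite variation condition and without cones.

\begin{ex}\label{curve}
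Let $m\ge2$, $Q=0$, $\Pi=\sum_{k\ge1}k\,\delta_{u_k}$ and $u_k=(k!^{-1},\dots,k!^{-m})$; compare \cite[Examples 2.1 and 2.3]{K}. Any $m$ of the vectors $u_1,\dots,u_N$ have a non-zero determinant, which is an integer multiple of $N!^{-m^2}$. Hence, for a unit vector $v$, all but $m-1$ of them satisfy $|u_k\cdot v|\ge c_mN!^{-m^2}$. Their total mass is of order $N^2$, so $\sigma_0=+\infty$. The densities are therefore smooth for every drift from Proposition \ref{noise}.

The directions of the $u_k$ converge to the first axis, so the cone conditions of \cite{K} fail. Moreover $|\Ex\exp(2\pi iN!\,U^1_t)|\to1$, so $U_t$ has no density. For $a=0$ we have $\sigma=\sigma_0=+\infty$. Thus dissipativity cannot simply be dropped from Theorem \ref{main}.
\end{ex}

\subsection{Interaction of the noise with the drift}
In general $\sigma$ depends on both $a$ and $U$, including the drift of $U$.

\begin{ex}
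Let $a(x_1,x_2)=(-x_1+x_2^2,\,-x_2-x_1x_2)$, so that $a(x)\cdot x=-|x|^2$. Consider a line $\Lambda=b+\R v$. Since $\partial_v^2a=2v_2(v_2,-v_1)$, the line can be degenerate only if $v_2=0$. For $v=(1,0)$ we have $\partial_va=(-1,-x_2)$. On the axis $\Lambda_0=\{x_2=0\}$, the second component of $[a+b,\partial_va]$ equals $-b_2$. If $b_2=0$, all fields of $\g$ are tangent to $\Lambda_0$. So $\D$ consists of $\Lambda_0$ and the one-point sets.

Let $U^1$ be a Brownian motion and $U^2_t=\beta_0t+\sum_{k\ge1}2^{-k}N_k(t)$, with independent standard Poisson processes $N_k$. Then $h_\Lambda(\eps)\ge\eps^{-2}$ for one-point sets, while
$$
h_{\Lambda_0}(\eps)=\log_2(1/\eps)+|\beta_0|/\eps+O(1).
$$
Hence $\sigma=+\infty$ if $\beta_0\ne0$, and $\sigma=1/\ln2$ if $\beta_0=0$.
\end{ex}

\subsection{Overview}
Let $a$ be dissipative, or linear and invertible. Theorems \ref{reg}--\ref{onto} leave three possibilities, which extend Kulik's one-dimensional classification to all dimensions.
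\begin{itemize}
\item If $\sigma=+\infty$, the densities are smooth at all positive times.
\item If $0<\sigma<+\infty$, they belong to $C^k_b$ for $t>(k+2m+3)/(c_a\sigma)$, and they admit no $L_\infty$-bound of the form $e^{M\jb x}$ for $t<1/\sigma$.
\item If $\sigma=0$, no such bound holds in any $L_r$, $r>1$, at any time.
\end{itemize}
The constant $c_a$ comes from an argument by contradiction, and we do not determine the exact time at which a given derivative appears. For a drift that is not onto, $\sigma_*$ may be smaller than $\sigma$. Example \ref{curve} shows that the arithmetic of the jumps can then matter.

\section{Approximate symmetries and the associated calculus}

\subsection{Finiteness properties of the brackets}
We call a set or a function \emph{definable} if it is globally subanalytic; see \cite{DM}. This class contains polynomials and restrictions of analytic functions to compact boxes, and it is closed under first-order definitions. We use three known facts.
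\begin{itemize}
\item[(G1)] In a definable family of subsets of $\R$, the number of connected components is bounded \cite{DM}.
\item[(G2)] Let $\phi,\psi$ be continuous definable functions on a closed subset of $\R^N$, with $\psi=0$ wherever $\phi=0$. Then $|\psi(y)|^k\le C\jb y^C|\phi(y)|$ for some $k\ge1$ and $C$.
\item[(G3)] The ring of germs of real-analytic functions on a compact box is Noetherian \cite{F}.
\end{itemize}
For compact sets, (G2) is the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}. In general, $\phi$ and $\psi$ grow at most polynomially. One divides both by a high power of $\jb y$, substitutes $y\mapsto y/\jb y$, and extends them by zero to the unit sphere.

Let $e=(e_1,\dots,e_d)$ be an orthonormal basis of $E$. Put $Y_0=a+b$ and $Y_i=e_i$. For a word $\alpha=(i_1,\dots,i_k)$ of length $|\alpha|=k$, put $Y_\alpha=[Y_{i_1},[\dots,[Y_{i_{k-1}},Y_{i_k}]\dots]]$. The fields $Y_\alpha$ with $|\alpha|\ge2$ span $\g'$.

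\begin{lem}\label{loj}
{\bf a.} For every $\alpha$ there are $J,C$ such that, for all $x,b,e,\zeta$, all $|u|\le1/J$ and all $\delta\in(0,1)$,
$$
|\zeta\cdot\partial_uY_\alpha(x)|\le\delta|\zeta|+C\Bigl(\frac{\jb x\jb b}{\delta}\Bigr)^C\sum_{j=1}^J\bigl|\zeta\cdot(Y_\alpha(x+ju)-Y_\alpha(x))\bigr|.
$$

{\bf b.} There are $k_0,C$ with the following property. If $|\zeta|=1$, $\delta\in(0,1)$ and
$$
\sum_{2\le|\alpha|\le k_0}|\zeta\cdot Y_\alpha(x)|\le\frac1C\Bigl(\frac{\delta}{\jb x\jb b}\Bigr)^C,
$$
then there is $b_1+E_1\in\D_*$ with $|b_1-b|\le\delta$ and $|\pi_1-\pi|\le\delta$, where $\pi_1$ is the orthogonal projection onto $E_1^\perp$.
\end{lem}

\begin{proof}
Shifting $x'$ by $k\in\mathbb Z^l$ has the same effect on $Y_\alpha(x)$ as shifting $b$ by $Ak$. So we may assume $x'\in[0,1]^l$, and then all the functions below are definable. We may also fix $d$ and assume $|\zeta|=1$.

{\bf a.} By (G1), there is $J$ such that each of the sets
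$$
\{s\in[0,1]:\ \zeta\cdot(Y_\alpha(x+sv)-Y_\alpha(x))=0\},\qquad|v|\le1,
$$
has at most $J$ components. Let $\phi$ be the sum in the statement and $\psi=\zeta\cdot\partial_uY_\alpha(x)$. If $\phi=0$, the set with $v=Ju$ contains $J+1$ points, hence an interval, and analyticity gives $\psi=0$. Now apply (G2) and the inequality $|\psi|\le\delta+\delta^{1-k}|\psi|^k$.

{\bf b.} The functions $\zeta\cdot Y_\alpha(x)$, $|\alpha|\ge2$, are polynomials in $(x'',b,e,\zeta)$ with coefficients analytic on $[0,1]^l$. By (G3) and Hilbert's basis theorem, their common zero set $\mathcal Z$ is cut out by those with $|\alpha|\le k_0$. Apply (G2) on the set of tuples $(x,b,e,\zeta)$ under consideration. Take the sum in the statement as $\phi$, and take $\psi=1\wedge\operatorname{dist}(\cdot,\mathcal Z)$, with $\psi=1$ if $\mathcal Z$ is empty. Every point of $\mathcal Z$ gives an element of $\D_*$, and $\pi$ is a Lipschitz function of $e$.
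\end{proof}

\subsection{The weighted semigroup}
Equation \eqref{sde} can be solved pathwise, for all $x$ at once. This is clear in case (A). In case (B), split a bounded time interval into finitely many pieces on which $U$ has small oscillation. On a piece starting at $s_0$, dissipativity and the bound $|a|\le C\jb x^n$ give $\frac d{ds}|X(s)-U_s+U_{s_0}|^2\le C$, so there is no explosion. The maps $\Phi_s(x)=X(x,s)$ are smooth and injective.

Choose $w(x)=C_0\jb x^{n-1}$ so that $m|\nabla a|\le w$ and $|a(x)|\le w(x)\jb x$. For a complex $z$ with $\operatorname{Re}z\ge1$, define the semigroup
$$
T_sf=\Ex\bigl[e^{-zI_s}f\circ\Phi_s\bigr],\qquad I_s(x)=\int_0^sw(\Phi_v(x))\,dv.
$$
The weight will be removed in Section 5. Since $\det\nabla\Phi_s\ge e^{-I_s}$, for every path of $U$ we have
\begin{equation}\label{contr}
\|e^{-zI_s}f\circ\Phi_s\|\le\|f\|.
\end{equation}
Put
$$
\En(f)=\|Q^{1/2}\nabla f\|^2+\int\|f(\cdot+u)-f\|^2\,\Pi(du).
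$$
Fix a smooth function $0\le\chi\le1$ that equals $1$ on $B_1$ and vanishes outside $B_2$, and let $\chi_\rho=\chi(\cdot/\rho)$.

The next proposition is the central estimate of the paper. It says that a function of frequency about $R$ loses a fixed fraction of its norm in time $\tau$.

\begin{prop}\label{key}
There are $\eta\in(0,1)$ and $R_0$, depending only on $a$, with the following property. Let $R\ge R_0$, $|z|\le R^\eta$, $R^{-\eta}\le\tau\le\eta/\kappa(U)$ and
\begin{equation}\label{hyp}
h_\Lambda(R^{-\eta})\ge1/\tau\quad\text{for all }\Lambda\in\D_*.
\end{equation}
Suppose that the functions $f_s=T_sf_0$, $0\le s\le\tau$, satisfy
\begin{gather}
\|\nabla f_s\|\le R^{1+\eta}\|f_s\|,\qquad\|f_s\|_{H^{-1}}\le R^{-1+\eta}\|f_s\|,\qquad\|\jb xf_s\|\le R^\eta\|f_s\|,\label{freq}\\
\int_0^\tau\En(f_s)\,ds\le\|f_0\|^2-\|f_\tau\|^2.\label{energy}
\end{gather}
Then $\|f_\tau\|\le(1-\eta)\|f_0\|$.
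\end{prop}

\subsection{Proof of Proposition \ref{key}}
Assume the contrary. Then there is a sequence of counterexamples with $\eta\to0$, $R^\eta\to\infty$, $\|f_0\|=1$ and $\|f_\tau\|>1-\eta$. The drift is fixed, while $U$ and the other data vary along the sequence. We suppress the index of the sequence. The exponents $c,c_1,c_2,\delta$ below are positive and do not depend on it. We write $\tO(y)$ for a quantity bounded by $yR^{o(1)}$, uniformly in $x$.

Put $\rho=R^{2\eta}$, $\kappa=\kappa(U)$ and
$$
F(s,x)=\tau^{-1/2}f_s(x)\1_{[0,\tau]}(s).
$$
Norms of functions of $(s,x)$ include $L_2$-integration over $s\in\R$, and derivatives are taken in $x$ only. The assumptions give
\begin{equation}\label{F}
\begin{gathered}
\|F\|\to1,\qquad\|\nabla F\|=\tO(R),\qquad\|F\|_{H^{-1}}=\tO(R^{-1}),\\
\|F\1_{|x|>\rho}\|\to0,\qquad\tau\En(F)\to0,\qquad\tau\kappa\to0.
\end{gathered}
\end{equation}

\emph{Step 1: symmetries.} Consider maps $(s,x)\mapsto(s-r,g(x))$ with $g$ smooth and $\sup|\nabla g-\Id|\to0$. We denote such a map by $g$ as well; if no $r$ is mentioned, then $r=0$. Call it a \emph{symmetry} if $\|F\circ g-F\|\to0$. The Jacobians tend to $1$, so compositions and inverses of symmetries are symmetries. For two such maps with the same $r$, linear interpolation between them gives
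\begin{equation}\label{pert}
\|F\circ g-F\circ g_1\|\le2\sup|g-g_1|\,\|\nabla F\|.
\end{equation}

Let $0<r\le R^{-c}$. The mean of $e^{-zI_r}f_s\circ\Phi_r$ is $f_{s+r}$. By \eqref{contr}, its variance in $L_2$ is at most $\|f_s\|^2-\|f_{s+r}\|^2\le2\eta$ for $s+r\le\tau$. Integrating in $s$, we get
$$
\Ex\bigl\|e^{-zI_r}F(\cdot-r,\Phi_r(\cdot))-F\bigr\|^2\le2\eta+2r/\tau\to0.
$$
By Doob's inequality, $\sup_{v\le r}|U_v|\le(r/\tau)^{1/2}=\tO(r^{1/2})$ outside an event of probability $C\tau\kappa$. So there are events of probability tending to $1$ on which this bound holds and the last norm tends to $0$ uniformly. Choose any paths of $U$ from these events.

Let $\Psi$ be the time-$r$ map of \eqref{sde} for the chosen path, with $a$ replaced by $\bar a=\chi_{3\rho}a$. The field $\bar a$ and each of its derivatives are $\tO(1)$. Therefore
\begin{equation}\label{exp}
\begin{gathered}
\Psi(x)=x+U_r+r\bar a(x)+\tO(r^{3/2}),\\
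\nabla\Psi=\Id+r\nabla\bar a+\tO(r^{3/2}),\qquad\nabla^2\Psi=\tO(r).
\end{gathered}
\end{equation}
On $B_{2\rho}$ we have $\Psi=\Phi_r$ and $zI_r=\tO(r)\to0$. Outside $B_{2\rho}$, neither $x$ nor $\Psi(x)$ belongs to $B_\rho$. In view of \eqref{F}, the map $(s,x)\mapsto(s-r,\Psi(x))$ is a symmetry.

\emph{Step 2: the subspace followed by the noise.} Put $\omega(u)=\|F(\cdot,\cdot+u)-F\|$. Call a sequence $u\to0$ a \emph{period} if $\omega(u)\to0$. Translation by a period is a symmetry. Let $d\ge0$ be the largest number for which, along some subsequence, there are periods $u_1,\dots,u_d$ with $|u_1\wedge\dots\wedge u_d|\ge R^{-o(1)}$. Pass to this subsequence. Let $E$ be the span of these periods and $e_1,\dots,e_d$ an orthonormal basis of $E$. Each $e_i$ is a linear combination of the $u_j$ with coefficients $\tO(1)$.

There is $\delta\in(0,1)$ such that eventually, with $\eps=R^{-\delta}$,
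\begin{equation}\label{impl}
|u|\le\delta\ \text{ and }\ \omega(u)\le\delta\quad\Longrightarrow\quad|\pi u|\le\eps.
\end{equation}
Otherwise a diagonal choice would give, along a subsequence, a period with $|\pi u|\ge R^{-o(1)}$. This contradicts the maximality of $d$.

Let $u\neq0$ and $\mu=|u|\vee\omega(u)$. If $\mu\le\delta$, apply \eqref{impl} to $ku$ with $k=\lfloor\delta/\mu\rfloor$, using $\omega(ku)\le k\omega(u)$. This gives
$$
1\wedge\frac{|\pi u|}{\eps}\le\frac2\delta\max\bigl(1\wedge|u|,\ \omega(u)\bigr),
$$
and for $\mu>\delta$ the same inequality is trivial. Taking $u=sv$ and $s\to0$, we also get $|\pi v|/\eps\le2\delta^{-1}\max(|v|,\|\partial_vF\|)$. Integrate the square of the first inequality against $\Pi$, and sum the square of the second over the columns $v$ of $Q^{1/2}$. The result is $q_\pi(\eps)\le4\delta^{-2}(\kappa+\En(F))$. Put $b=\beta_\pi(\eps)\in E^\perp$. By \eqref{F},
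\begin{equation}\label{small}
|b|\le q_\pi(\eps)+\kappa=o(1/\tau).
\end{equation}
In particular $b=\tO(1)$. After its jumps larger than $\eps$ are removed, $\pi U_s-sb$ is a martingale. By Chebyshev's inequality, $|\pi U_r-rb|\le\eps$ outside an event of probability $rq_\pi(\eps)\to0$. So the paths in Step 1 can be chosen with the additional property
\begin{equation}\label{Ur}
U_r=rb+v+O(\eps),\qquad v\in E,\quad v=\tO(r^{1/2}).
\end{equation}

\emph{Step 3: slow fields.} All vector fields considered below are smooth and satisfy $|W|+|\nabla W|=\tO(1)$. The flow of $W$ is denoted by $e^{rW}$. Call $G$ a \emph{version} of $F$ if
$$
G=0\text{ for }|x|>2\rho,\qquad\|G-F\|\to0,\qquad\|\nabla G\|=\tO(R).
$$
For $0<c\le1/2$, call $W$ \emph{$c$-slow} if $\|\partial_WG\|=\tO(R^{1-c})$ for some version $G$. Call it \emph{slow} if it is $c$-slow for some $c$. We need three rules.

(S1) \emph{Suppose that $e^{rW_i}$, $1\le i\le k$, are symmetries for all sequences $0\le r\le r_0=R^{c-1}$. Then the $W_i$ are $c$-slow, with a common version.}

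To see this, put $S_iH=r_0^{-1}\int_0^{r_0}H\circ e^{rW_i}\,dr$ and $G=\chi_\rho S_k\cdots S_1F$. The hypothesis holds for all sequences $r$, hence uniformly in $r$, so $G$ is a version. We have $\partial_{W_i}S_iH=r_0^{-1}(H\circ e^{r_0W_i}-H)$, which has norm at most $3R^{1-c}\|H\|$. The map $e^{rW_j}$ pushes $W_i$ forward to $W_i+\tO(r)$, and so
$$
\|\partial_{W_i}S_jH\|\le2\|\partial_{W_i}H\|+\tO(r_0)\|\nabla H\|.
$$
Since $r_0R=R^c\le R^{1-c}$, the later averagings preserve the bound. The cut-off adds only $\tO(1)$.

(S2) \emph{Finitely many $c$-slow fields are $(c/2)$-slow with a common version. In particular, their linear combinations with coefficients $\tO(1)$ are slow.}

Indeed, if $G$ is a version for $W$, then $\|G\circ e^{rW}-G\|\le2r\|\partial_WG\|\to0$ for $r\le R^{c/2-1}$. So (S1) applies.

(S3) \emph{If $W$ is $c$-slow and $g$ is a symmetry with $\nabla^2g=\tO(1)$, then $g^*W=(\nabla g)^{-1}W\circ g$ is $c$-slow, with the same $c$.}

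For this, use the version $\chi_\rho\cdot(G\circ g)$ and the identity $\partial_{g^*W}(G\circ g)=(\partial_WG)\circ g$.

\emph{Step 4: all brackets are slow.} Form the fields $Y_\alpha$ from $Y_0=\bar a+b$ and $Y_i=e_i$. On $B_{3\rho}$ they coincide with those of Lemma \ref{loj}.

(a) \emph{If $u$ is a period, then $W=Y_0(\cdot+u)-Y_0$ is slow.} Let $0<r\le R^{-3/4}$, and take $\Psi$ from Step 1. The commutator $g(x)=\Psi^{-1}(\Psi(x+u)-u)$ is a symmetry, and its time shifts cancel. By \eqref{exp},
$$
g(x)=x+rW(x)+\tO(r^{3/2})=e^{rW}(x)+\tO(R^{-9/8}).
$$
By \eqref{pert}, $e^{rW}$ is a symmetry. Now apply (S1) with $c=1/4$.

(b) \emph{If $Y=Y_\alpha$ is slow or equals $Y_0$, then $[Y_i,Y]=\partial_{e_i}Y$ is slow for $1\le i\le d$.} Let $u$ be a period. Then $ju$ is a period for every fixed $j$. By (a), (S2) and (S3), the fields $Y(\cdot+ju)-Y$, $j\le J$, are $c$-slow for some $c$, with a common version $G$. Apply Lemma \ref{loj}a at every point of $B_{2\rho}$. Take for $\zeta$ the real and imaginary parts of $\nabla G$, and replace the $\delta$ of that lemma by $R^{-c/(2C)}$. We obtain
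$$
\|\partial_{\partial_uY}G\|=\tO\bigl(R^{1-c/(2C)}+R^{1-c/2}\bigr).
$$
So $\partial_uY$ is slow. Taking $u=u_1,\dots,u_d$ and using (S2), we get the claim.

(c) \emph{If $Y=Y_\alpha$ is slow, then $[Y_0,Y]$ is slow.} By (b), there is $c$ such that $Y$ and all $\partial_{e_i}Y$, $\partial_{e_i}\partial_{e_j}Y$ are $c$-slow. Put $r=R^{-c_1}$ with $c_1=\min(c/4,\delta/2)$, so that $\eps\le r^2$. Choose $\Psi$ satisfying \eqref{exp} and \eqref{Ur}. Taylor's formula gives
$$
\Psi^*Y=Y+\partial_vY+\tfrac12\partial_v^2Y+r[Y_0,Y]+\tO(r^{3/2}).
$$
By (S3), $\Psi^*Y$ is $c$-slow. Let $G$ be the common version given by (S2) for $\Psi^*Y$ and the fields just listed. Since $v\in E$,
$$
\|\partial_{[Y_0,Y]}G\|=\tO\bigl(r^{-1}R^{1-c/2}+r^{1/2}R\bigr)=\tO(R^{1-c_1/2}).
$$
This proves (c).

The brackets of length two are $0$ or $\pm\partial_{e_i}Y_0$. By induction, every $Y_\alpha$ with $|\alpha|\ge2$ is slow.

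\emph{Step 5: the contradiction.} Let $G$ be a common version for the $Y_\alpha$, $2\le|\alpha|\le k_0$, with exponent $c$. The scalar product of $G$ and $F$ tends to $1$ and is bounded by $\|G\|_{H^1}\|F\|_{H^{-1}}$. Hence $\|\nabla G\|\ge R^{1-o(1)}$, and therefore
$$
\min_{|x|\le2\rho,\ |\zeta|=1}\ \sum_{2\le|\alpha|\le k_0}|\zeta\cdot Y_\alpha(x)|=\tO(R^{-c}).
$$
For $d=0$ this holds trivially. Lemma \ref{loj}b gives $\Lambda_1=b_1+E_1\in\D_*$ with $|b_1-b|\le R^{-c_2}$ and $|\pi_1-\pi|\le R^{-c_2}$.

Put $\eps_1=R^{-\eta}$. Eventually $\eps_1\ge\eps+R^{-c_2}$. Since $|\pi_1u|\le|\pi u|+\eps_1|u|$, we have
$$
q_{\pi_1}(\eps_1)\le2q_\pi(\eps)+2\kappa.
$$
The integrands defining $\beta_{\pi_1}(\eps_1)$ and $b=\beta_\pi(\eps)$ both vanish if $|u|\le1$ and $|\pi u|\le\eps$. Elsewhere they differ by at most $2\eps_1$. So $|\beta_{\pi_1}(\eps_1)-b|\le2\eps_1(q_\pi(\eps)+\kappa)$. Finally, $|\pi_1b_1-b|\le\eps_1(1+|b|)$, because $\pi b=b$. By \eqref{small}, these bounds give $h_{\Lambda_1}(R^{-\eta})=o(1/\tau)$. This contradicts \eqref{hyp}. \qed

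\section{Irregularity of the density}

\subsection{Proof of Theorem \ref{onto}}
Let $x(s)$ be an integral curve of $Z\in\g$, and let $\dot\zeta=-\nabla Z(x(s))^*\zeta$. For every field $Y$,
\begin{equation}\label{trans}
\frac d{ds}\,\zeta(s)\cdot Y(x(s))=\zeta(s)\cdot[Z,Y](x(s)).
\end{equation}
Suppose that $\zeta(0)\perp\g'(x(0))$ and $Y\in\g$. Then all derivatives of positive order of the analytic function $\zeta(s)\cdot Y(x(s))$ vanish at $s=0$, so this function is constant. In particular, \emph{if $\Lambda$ is degenerate at $x(0)$, it is degenerate along the whole curve}.

Now let $\Lambda\notin\D$, and let $\zeta\perp\g'(x)$. The fields of $\g$ span $\R^m$ everywhere, so $x$ can be joined to any point by a chain of their integral curves. Transporting $\zeta$ along this chain, we see that $\zeta\cdot Y(x)=0$ for every $Y\in\g$ that vanishes somewhere. Since $a$ is onto, this applies to all the generators $a+v$. Together with $\g'$ they span $\g$. Hence $\zeta\perp\g(x)=\R^m$, so $\zeta=0$ and $\Lambda\notin\D_*$. \qed

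\subsection{The attainable set of a degenerate system}
The subspace $\Lambda$ will depend on $\eps$. We therefore need a bound on the size of the attainable set that is uniform in $\Lambda$.

\begin{lem}\label{cover}
Let $\Lambda=b+E$ be degenerate at $x_0$. Let $\rho\ge1$ and $\lambda=\rho^n+|b|$. Denote by $S$ the set of endpoints $x(t)$ of those solutions to
$$
x(s)=x_0+\int_0^s\bigl(a(x(v))+b\bigr)\,dv+V_s
$$
that stay in $B_\rho$ on $[0,t]$, where $V$ runs over the c\`adl\`ag $E$-valued functions with $|V|\le C_1$. For all $\theta>0$ and $\eps\in(0,1)$, the set $S$ can be covered by $e^{C\lambda}\eps^{1-m-\theta}$ balls of radius $\eps$. Here $C$ depends only on $a,t,C_1,\theta$.
\end{lem}

\begin{proof}
We work in space-time. Put $D=\R\times B_{\rho+C_1}$ and $D_1=\R\times B_{\rho+C_1+1}$, and consider the fields $Z_0=\lambda^{-1}(\partial_s+a+b)$ and $Z_i=e_i$, $1\le i\le d$.

\emph{Structure constants.} Given a point of $D_1$, translate by a vector from $\mathbb Z^l\times\R^{m-l}$ so that its spatial part falls into $[0,1]^m$. The translate of $\lambda^{-1}(a+b)$ lies in a fixed finite-dimensional space of analytic fields, spanned by the constants, $Ax'$ and the fields $a_\mu(x')(x'')^{\mu_1}$ with $|\mu_1|\le n$. By the choice of $\lambda$, its coordinates in this space are bounded. Treat these coordinates, $\lambda^{-1}$ and $e$ as additional variables ranging over a compact box. By (G3), the module generated by the $Z_i$ and all their brackets is generated by those of bounded length. List the latter as $Z_0,\dots,Z_N$. On $D_1$ we then have
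\begin{equation}\label{struct}
[Z_i,Z_j]=\sum_k\gamma_{ij}^kZ_k,\qquad|Z_i|\le C,\quad|\gamma_{ij}^k|\le C,
\end{equation}
with Borel functions $\gamma^k_{ij}$, and with $N,C$ independent of $\Lambda$ and $\rho$. Only $Z_0$ has a time component.

Call a path in $D_1$ \emph{admissible} if $\dot y=\sum_kc_kZ_k(y)$ with an integrable control $c$, and call $\int|c|$ its length. Let $\mathsf d$ be the associated distance. The Euclidean distance is at most $C\mathsf d$. Let $\mathcal R_T$ be the set of endpoints of admissible paths in $D$ that start at $(0,x_0)$ and have length at most $T$.

At $(0,x_0)$ the fields $Z_k$ have rank at most $m$. By \eqref{trans} and \eqref{struct}, the quantities $\zeta\cdot Z_k$ solve a homogeneous linear system along any admissible path. So the rank is at most $m$ on $\mathcal R_T$.

For $v\in E$, \eqref{struct} also gives a linear system with bounded coefficients for the vectors $Z_k(y+sv)$, $0\le s\le1$. Hence $Z_0(y+v)$ is a bounded linear combination of the $Z_k(y)$, provided that $y,y+v\in D$ and $|v|\le C_1$. The path $y(s)=(s,x(s)-V_s)$ satisfies $\dot y=\lambda Z_0(y+V_s)$, so it is admissible. Appending the segment from $y(t)$ to $(t,x(t))$, we get
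\begin{equation}\label{incl}
\{t\}\times S\subset\mathcal R_{C\lambda}.
\end{equation}

\emph{Comparison of controls.} Let $c,c'$ be controls on one interval, both of length at most $2\delta$, with $\delta$ small. Start them from the same point of $D$. We claim that the endpoints satisfy
\begin{equation}\label{comp}
\mathsf d(y,y')\le\Bigl|\int(c'-c)\Bigr|+C\delta^2.
\end{equation}
Let $y^\mu$ be the path with control $c^\mu=c+\mu(c'-c)$, $0\le\mu\le1$. Substitution into the variational equation shows that $\partial_\mu y^\mu=\sum_kg_kZ_k(y^\mu)$, where $g$ starts from $0$ and
$$
\dot g_k=c'_k-c_k-\sum_{i,j}c^\mu_i\,g_j\,\gamma_{ij}^k(y^\mu).
$$
By Gronwall's lemma, $|g|\le C\delta$, and the final value of $g$ is $\int(c'-c)+O(\delta^2)$. So the endpoints of the $y^\mu$ form an admissible path whose length satisfies \eqref{comp}.

\emph{Splitting.} Let $M\ge4$, and let $\delta\le\delta(M)$ be small. We claim that a set lying at $\mathsf d$-distance less than $\delta$ from a point $y\in\mathcal R_T$ splits into at most $(C_2M)^m$ parts of $\mathsf d$-diameter at most $\delta/M$. If the set lies in one time slice, then $(C_2M)^{m-1}$ parts suffice. Here $C_2$ depends only on $m$.

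Let $\mathcal K=\{c\in\R^{N+1}:\sum c_kZ_k(y)=0\}$, so that $\dim\mathcal K^\perp\le m$. Join $y$ to each point of the set by a control $c$ on $[0,1]$ of length less than $\delta$. Precede it, on $[-1,0]$, by the constant control equal to minus the orthogonal projection of $\int c$ onto $\mathcal K$. This does not move $y$. The extended control has length at most $2\delta$, and its integral lies in the ball of radius $\delta$ in $\mathcal K^\perp$.

Divide this ball into parts of diameter $\delta/(2M)$ and use \eqref{comp}. This proves the first claim. For points of one time slice, the zeroth coordinate of the integral is fixed. Since $(1,0,\dots,0)\in\mathcal K^\perp$, the integrals then lie in an affine space of dimension at most $m-1$. This proves the second claim.

\emph{Conclusion.} Put $\delta=\delta(M)$. If $\mathcal R_T$ is a union of $k$ sets of diameter at most $\delta/2$, then $\mathcal R_{T+\delta/3}$ is a union of $k(C_2M)^m$ such sets. By \eqref{incl}, $\{t\}\times S$ is a union of $e^{C\lambda}$ such sets, with $C$ depending on $M$. Now apply the second claim repeatedly. Each application divides the diameter bound by $M/2$ and multiplies the number of sets by $(C_2M)^{m-1}$. It remains to choose $M$ so that $(m-1)\ln(C_2M)/\ln(M/2)\le m-1+\theta$.
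\end{proof}

\subsection{Proof of Theorem \ref{irr}}
Write $\ell=\ln(1/\eps)$. Choose a sequence $\eps\to0$ and subspaces $\Lambda\in\D$ with $h=h_\Lambda(\eps)\le(\sigma+o(1))\ell$. Put $\Gamma=\{|\pi u|>\eps\}\cup\{|u|>1\}$. The probability that $U$ has no jumps in $\Gamma$ on $[0,t]$ is at least $e^{-t(h+C)}\ge\eps^{\sigma t+o(1)}$. Conditionally on this event, $U_s=s\tilde b+\tilde U_s$, where $\tilde U$ is a martingale and
$$
\tilde b=\beta-\int_{\Gamma\cap B_1}u\,\Pi(du),\qquad\Ex|\tilde U_t|^2\le C,\qquad\Ex|\pi\tilde U_t|^2\le t\eps^2h.
$$
Since $|\pi\tilde b-\beta_\pi(\eps)|\le C\eps$, we can write $\Lambda=b+E$ with $|b-\tilde b|\le C\eps\ell$. For every fixed $\delta\in(0,1)$, the Cauchy--Schwarz inequality gives
$$
|\tilde b|\le C_\delta+\Bigl(h\int_{|u|\le\delta}|u|^2\,\Pi(du)\Bigr)^{1/2}.
$$
Hence $|b|=o(\ell^{1/2})$. Under \eqref{loc}, $b$ is bounded.

We claim that there are a point $x_0$ at which $\Lambda$ is degenerate and a number $\rho\ge1$, with $\rho^n\le C\jb b^2$, such that
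\begin{equation}\label{event}
\sup_{s\le t}|\tilde U_s|\le C_1,\qquad\sup_{s\le t}|\pi\tilde U_s|\le C\eps\ell,\qquad\sup_{s\le t}|X(x_0,s)|\le\rho-1
\end{equation}
with conditional probability at least $1/2$. By Doob's inequality, the first two bounds hold with conditional probability at least $3/4$.

If $a$ is linear, degeneracy does not depend on the point. If $a$ is periodic, the set of degenerate points is periodic. In both cases $x_0$ can be taken bounded, and the first bound implies the third with $\rho=C\jb b$.

If $a$ is dissipative, choose $\rho_0=C\jb b^{1/((n\vee2)-1)}$ so that $(a(x)+v)\cdot x\le-1$ for $|x|\ge\rho_0$ and $|v-b|\le1$. Every integral curve of $a+b$ enters $B_{\rho_0}$, so by subsection 4.1 we can take $x_0\in B_{\rho_0}$. The function $\phi(x)=((|x|-\rho_0)^+)^2$ has a $2$-Lipschitz gradient, and $(a+\tilde b)\cdot\nabla\phi\le0$. By It\^o's formula, the conditional mean of $\phi(X(x_0,T))$ is at most $\Ex|\tilde U_t|^2$ for every stopping time $T\le t$. So the third bound holds with conditional probability at least $3/4$ for $\rho=\rho_0+C$. This proves the claim.

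On the event \eqref{event}, compare $X(x_0,\cdot)$ with the solution driven by $sb+V_s$, where $V=\tilde U-\pi\tilde U$. The two driving paths differ by at most $C\eps\ell$. By Gronwall's lemma, the solutions differ by at most
$$
\eps'=C\eps\ell\exp(C\rho^{n-1})=\eps^{1-o(1)}.
$$
So $X(x_0,t)$ lies in the closed $\eps'$-neighbourhood $S'$ of the set $S$ from Lemma \ref{cover}. Since $\lambda=o(\ell)$ and $\theta$ is arbitrary, the volume of $S'$ is at most $\eps^{1-o(1)}$. By H\"older's inequality,
$$
\eps^{\sigma t+o(1)}\le\mathsf P(X(x_0,t)\in S')\le\|p_{x_0,t}\|_{L_r(B_{\rho+1})}\,\eps^{1-1/r-o(1)}.
$$
Thus the norm is at least a fixed positive power of $1/\eps$, whereas $e^{M\jb{x_0}}=\eps^{-o(1)}$. Under \eqref{loc}, both $x_0$ and $\rho$ stay bounded. \qed

\section{Smoothness of the density}

We shall use the moment bound
\begin{equation}\label{mom}
\Ex\bigl[\jb{X(x,t)}^k+e^{kI_t(x)}\bigr]\le e^{M\jb x},\qquad M=M(k,t).
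\end{equation}
In case (A) it follows from Gronwall's lemma, since $I_t=C_0t$. In case (B), let $L$ be the generator of $X$ and $V=e^{\lambda\jb x}$. Then $LV\le(C_\lambda-c\lambda w)V$, with $c>0$ independent of $\lambda$. So $V(X(x,s))\exp(c\lambda I_s-C_\lambda s)$ is a supermartingale, and a large $\lambda$ gives \eqref{mom}.

\subsection{Localization of a wave in space and frequency}

\begin{lem}\label{wave}
Fix $t>0$ and an integer $j\ge n+2$. For every sufficiently large $p$, the following holds with $\theta=1/(2p)$ and all sufficiently large $R=|\xi|$. Let
$$
f(x)=\chi_{R^\theta}(x)e^{i\xi\cdot x},\qquad\operatorname{Re}z=p,\qquad|z|\le R^\theta.
$$
Then, for $0\le s\le t$,
\begin{gather}
\|T_sf\|_{H^j}\le R^{1+j},\qquad\|T_sf\|_{H^{-j}}\le R^{1-j},\qquad\|\jb x^jT_sf\|\le R,\label{apr}\\
\frac d{ds}\|T_sf\|^2\le-\En(T_sf).\label{diss}
\end{gather}
\end{lem}

\begin{proof}
Write $T_sf=\Ex[\alpha e^{i\xi\cdot\Phi_s}]$, where $\alpha=e^{-zI_s}\chi_{R^\theta}(\Phi_s)$. Put $U^*=\sup_{v\le t}|U_v|$ and $y(x)=(R^\theta+U^*)e^{I_s(x)}$. On the support of $\alpha$, Gronwall's lemma applied backwards from time $s$ gives $\sup_{v\le s}\jb{\Phi_v(x)}\le Cy$. In particular $\jb x\le Cy$.

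The propagators of the linearized equation, and their inverses, are bounded by $e^{I_s}\le y$. The derivatives of $a$ and $w$ grow polynomially. So on the support of $\alpha$, the variational equations bound each derivative of $\Phi_s$, $(\nabla\Phi_s)^{-1}$ and $I_s$ by a constant times a power of $y$. These powers do not depend on $p$.

Put $v=-iR^{-1}(\nabla\Phi_s)^{-1}\xi$. Then $\partial_ve^{i\xi\cdot\Phi_s}=Re^{i\xi\cdot\Phi_s}$, so that
$$
\alpha e^{i\xi\cdot\Phi_s}=R^{-1}\bigl[\operatorname{div}(\alpha v\,e^{i\xi\cdot\Phi_s})-\operatorname{div}(\alpha v)\,e^{i\xi\cdot\Phi_s}\bigr].
$$
After $j$ iterations we get $\alpha e^{i\xi\cdot\Phi_s}=R^{-j}\sum_{|\mu|\le j}\partial^\mu(\alpha_\mu e^{i\xi\cdot\Phi_s})$. Since $|z|\le y$, there is $k$, independent of $p$, such that for $|\mu|\le j$
$$
|\alpha_\mu|+R^{-|\mu|}\bigl|\partial^\mu(\alpha e^{i\xi\cdot\Phi_s})\bigr|\le Cy^ke^{-pI_s}\1_{\operatorname{supp}\alpha}\le C\jb x^{k-p}(R^\theta+U^*)^p.
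$$
Here we take $p\ge k+j+m+1$. As $\Ex(R^\theta+U^*)^p\le CR^{1/2}$, the estimates \eqref{apr} follow.

The same bounds show that $g=T_sf$ and its first two derivatives are continuous in $(s,x)$ and are $O(\jb x^{-j-m-1})$, uniformly in $s\le t$. It\^o's formula and the semigroup property give $\partial_sg=(L-zw)g$. Integrating by parts, we find
$$
\frac d{ds}\|g\|^2=-\En(g)-\int(2pw+\operatorname{div}a)|g|^2\,dx\le-\En(g).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{reg}}
Take $\eta$ from Proposition \ref{key} and put $c_a=\eta^2$. Fix $0<K<c_a\sigma_*t$. Apply Lemma \ref{wave} with
$$
j\ge\max\bigl(n+2,\ m,\ Km,\ (1+K)/\eta\bigr),\qquad p\ge\max(m,1/\eta).
$$
It suffices to prove \eqref{four} for large $R=|\xi|$.

\emph{Decay in $L_2$.} We claim that $\|T_tf\|\le R^{1-K}$. We may assume that $\|T_tf\|\ge R^{-K}$. Then $\|T_sf\|\ge R^{-K}$ for all $s\le t$. Interpolation between $L_2$ and the norms in \eqref{apr} gives \eqref{freq} for $T_sf$. For example,
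$$
\frac{\|T_sf\|_{H^{\pm1}}}{\|T_sf\|}\le\Bigl(\frac{\|T_sf\|_{H^{\pm j}}}{\|T_sf\|}\Bigr)^{1/j}\le R^{\pm1+(1+K)/j}.
$$
Put $N=\lfloor K\eta^{-1}\ln R\rfloor$ and $\tau=t/N$. For large $R$ we have $R^{-\eta}\le\tau\le\eta/\kappa(U)$. Moreover,
$$
\frac1\tau\le\frac K{\eta^2t}\ln R^\eta\qquad\text{and}\qquad\frac K{\eta^2t}<\sigma_*,
$$
so \eqref{hyp} holds. Inequality \eqref{energy} follows from \eqref{diss}. Applying Proposition \ref{key} on $N$ consecutive intervals, we get
$$
\|T_tf\|\le(1-\eta)^N\|f\|\le CR^{-K+\theta m/2}\le R^{1-K}.
$$
By the Sobolev embedding and interpolation with \eqref{apr},
\begin{equation}\label{sup}
\sup|T_tf|\le C\|T_tf\|_{H^m}\le CR^{1-K+(j+K)m/j}\le CR^{m+2-K}.
\end{equation}
This bound is uniform over $\operatorname{Re}z=p$, $|z|\le R^\theta$.

\emph{Removal of the weight.} Let $0\le\phi\le1$ be a smooth function that equals $1$ on $[0,\theta\ln R]$, vanishes outside $[-1,\theta\ln R+1]$, and has derivatives bounded uniformly in $R$. Fourier inversion for $e^{ps}\phi(s)$ gives
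$$
\phi(s)=\int_\R e^{-(p+iv)s}\gamma(v)\,dv,\qquad|\gamma(v)|\le C_kR^{1/2}\jb v^{-k}\quad\text{for every }k.
$$
So $\Ex[\phi(I_t(x))f(X(x,t))]$ is the integral against $\gamma(v)\,dv$ of $T_tf(x)$, taken with $z=p+iv$. Use \eqref{sup} for $|v|\le R^\theta/2$, and the bound $|T_tf|\le1$ for the remaining $v$. We obtain
$$
\bigl|\Ex[\phi(I_t(x))f(X(x,t))]\bigr|\le CR^{m+3-K}.
$$
This expectation differs from $\Ex e^{i\xi\cdot X(x,t)}$ by at most
$$
\mathsf P\bigl(e^{I_t(x)}>R^\theta\bigr)+\mathsf P\bigl(|X(x,t)|>R^\theta\bigr)\le e^{M\jb x}R^{-K},
$$
where we used \eqref{mom} with $k=K/\theta$. This proves \eqref{four}. For $K>k+2m+3$, Fourier inversion gives the bound on $\|p_{x,t}\|_{C^k_b}$.

\emph{Smoothness in the initial point.} Let $\sigma_*=+\infty$. By the variational equations, each derivative of $\Phi_t$ at $x$ is bounded by a constant times a power of $(\jb x+U^*)e^{I_t(x)}$. By \eqref{mom}, its moments are locally bounded in $x$. So $\Ex e^{i\xi\cdot X(x,t)}$ is smooth in $x$, and its derivatives of order $j$ are $O(\jb\xi^j)$ locally uniformly. By \eqref{four}, the function itself decays faster than any power of $\jb\xi$. The Landau--Kolmogorov interpolation inequalities on balls give the same decay for all its $x$-derivatives. Hence $p_{x,t}(y)$ is $C^\infty$ in $(x,y)$. \qed

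\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone, P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{BK1} S. V. Bodnarchuk, A. M. Kulik, \emph{Conditions for existence and smoothness of the distribution density for an Ornstein--Uhlenbeck process with L\'evy noise}, Theory Probab. Math. Statist. \textbf{79} (2009); arXiv:0806.0442.

\bibitem{BK2} S. V. Bodnarchuk, A. M. Kulik, \emph{Conditions of smoothness for the distribution density of a solution of a multidimensional linear stochastic differential equation with L\'evy noise}, Ukrain. Mat. Zh. \textbf{63} (2011), 435--447.

\bibitem{C} T. Cass, \emph{Smooth densities for stochastic differential equations with jumps}, arXiv:math/0702364.

\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

\bibitem{De} M. Derridj, \emph{Un probl\`eme aux limites pour une classe d'op\'erateurs du second ordre hypoelliptiques}, Ann. Inst. Fourier \textbf{21} (1971), no. 4, 99--148.

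\bibitem{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{F} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

\bibitem{HPZ} Z. Hao, X. Peng, X. Zhang, \emph{H\"ormander's hypoelliptic theorem for nonlocal operators}, arXiv:1901.06621.

\bibitem{H} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{KS} V. Knopova, R. L. Schilling, \emph{A note on the existence of transition probability densities of L\'evy processes}, Forum Math. \textbf{25} (2013), 125--149.

\bibitem{K} A. M. Kulik, \emph{Stochastic calculus of variations for general L\'evy processes and its applications to jump-type SDE's with non-degenerated drift}, arXiv:math/0606427.

\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

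\bibitem{NS} I. Nourdin, T. Simon, \emph{On the absolute continuity of L\'evy processes with drift}, Ann. Probab. \textbf{34} (2006), 1035--1051.

\bibitem{Pi} J. Picard, \emph{On the existence of smooth densities for jump processes}, Probab. Theory Related Fields \textbf{105} (1996), 481--511.

\bibitem{PZ} E. Priola, J. Zabczyk, \emph{Densities for Ornstein--Uhlenbeck processes with jumps}, Bull. Lond. Math. Soc. \textbf{41} (2009), 41--50.

\bibitem{Pr} W. E. Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. \textbf{9} (1981), 948--956.

\bibitem{SZ} Y. Song, X. Zhang, \emph{Regularity of density for SDEs driven by degenerate L\'evy noises}, arXiv:1401.4624.

\bibitem{S} B. Street, \emph{Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius}, Rev. Mat. Iberoam. \textbf{27} (2011), 645--732.

\bibitem{Z} X. Zhang, \emph{Densities for SDEs driven by degenerate $\alpha$-stable processes}, Ann. Probab. \textbf{42} (2014), 1885--1910.

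\end{thebibliography}
\end{document}
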